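\documentclass{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\hatH}{\widehat{\mathrm{H}}}
\newcommand{\cp}{\smallsmile}

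\title[Minimal counterexamples to the Kijima--Nishi property]{Counterexamples to the Kijima--Nishi property of minimal transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The H-conjecture of D.~Kijima and M.~Nishi is an analogue of Hilbert's Theorem~90 for the Kaplansky radical. Its version for an arbitrary prime $p$ is called the $p$-Kijima--Nishi property. Every field $K$ of characteristic different from $p$ is known to have an extension of infinite transcendence degree without this property.

We show that transcendence degree $2$ always suffices, and we determine the least possible degree for every $K$. The main step is to prove that every field whose radical is proper has an algebraic extension without the property. In particular, the H-conjecture fails for algebraic extensions of $\QQ$. We also decide exactly which algebraic extensions of $\QQ$, and which function fields over an arbitrary base field, have an algebraic extension where the property fails.
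\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic not $2$. The elements $a\in K^\times$ for which $X^2-aY^2$ represents all of $K^\times$ form a group, the \emph{Kaplansky radical} of $K$ (see \cite{Kaplansky,Cordes}). The \emph{H-conjecture} of D.~Kijima and M.~Nishi \cite{KN} amounts to saying that the norm map of a quadratic extension sends the radical onto the radical. K.J.~Becher and D.B.~Leep \cite{BL} refuted it by means of an infinite tower of function fields of conics.

S.~Blumer, J.~Feuerpfeil, L.C.~Lopes and C.~Quadrelli \cite{BFLQ} recast the problem in Galois cohomology, for an arbitrary prime $p$. Write $G_K$ for the absolute Galois group of $K$, put $\rmH^n(K)=\rmH^n(G_K,\FF_p)$, and let
\[
\calR_p(K)=\{\alpha\in\rmH^1(K)\mid \alpha\cp\beta=0\text{ for all }\beta\in\rmH^1(K)\}.
\]
The field $K$ has the \emph{$p$-Kijima--Nishi property} if the corestriction $\calR_p(L)\to\calR_p(K)$ is onto for every cyclic extension $L/K$ of degree $p$. For $p=2$ this is the H-conjecture for $K$ \cite[Prop.~1.11]{BFLQ}.

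By a \emph{counterexample} we mean a field $E$ which contains a primitive $p^{\rm th}$ root of unity $\zeta_p$ and does not have the $p$-Kijima--Nishi property. We call it \emph{strong} if some nonzero class in $\calR_p(E)$ defines a cyclic extension $L/E$ with $\calR_p(L)=0$.

By \cite[Thm.~2.9]{BFLQ}, every field of characteristic different from $p$ is contained in a counterexample. The proof produces a strong counterexample of infinite transcendence degree, and \cite[Rem.~2.10]{BFLQ} asks whether the property can be lost in an algebraic extension. On the positive side, the property holds for local and global fields, and for fields whose maximal pro-$p$ Galois group is of elementary type (see \cite{BFLQ}, and R.P.~Dario \cite{Dario} for $p=2$). By the recent proof of the Elementary Type Conjecture by P.~Pstr\k{a}gowski \cite{Pst}, it therefore holds whenever $\zeta_p\in K$ and $K^\times/K^{\times p}$ is finite.

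In this paper we determine how small a counterexample containing a given field can be. For $K$ of characteristic different from $p$, set
\[
t_p(K)=\min\{\operatorname{trdeg}(E/K)\mid E\supseteq K\text{ is a counterexample}\}.
\]
Put $K^+=K(\zeta_p)$ if $p$ is odd and $K^+=K(\sqrt{-1})$ if $p=2$, and let $\vcd_p(K)=\cd_p(K^+)$ be the virtual $p$-cohomological dimension.

\begin{defn*}
A field $E$ has a \emph{proper radical} if $\zeta_p\in E$, $\calR_p(E)\neq0$ and $\rmH^2(E^+)\neq0$.
\end{defn*}

If $E=E^+$, this just says that $0\neq\calR_p(E)\neq\rmH^1(E)$.

\begin{mainthm}\label{main:degree}
Let $p$ be a prime and $K$ a field of characteristic different from $p$. Then
\[
t_p(K)=\begin{cases}
0&\text{if some algebraic extension of $K$ has a proper radical},\\
2&\text{if }\vcd_p(K)=0,\\
1&\text{in all other cases, in particular if }\vcd_p(K)=1.
\end{cases}
\]
Moreover, $K$ is contained in a strong counterexample $E$ such that $E^\times/E^{\times p}$ is countable and $E/K$ has transcendence degree at most $2$, and at most $1$ if $\vcd_p(K)\geq1$.
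\end{mainthm}

By the results just quoted, $E^\times/E^{\times p}$ cannot be finite, so its cardinality is optimal as well. Our proofs do not use the Elementary Type Conjecture.

A field containing $\zeta_p$ whose radical is not proper has the $p$-Kijima--Nishi property for simple reasons (Lemma~\ref{lem:trivial}). The heart of Theorem~\ref{main:degree} is that nothing else can make the property hold in all algebraic extensions. By a \emph{$p$-extension} of $K$ we mean any subextension, not necessarily Galois, of the maximal pro-$p$ extension of $K$.

\begin{mainthm}\label{main:proper}
Every field with a proper radical has a $p$-extension which does not have the $p$-Kijima--Nishi property.
\end{mainthm}

For the fields of arithmetic and geometry, the first case of Theorem~\ref{main:degree} can be made explicit.

\begin{mainthm}\label{main:list}
Let $K$ be a field of characteristic different from $p$.
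\begin{enumerate}[label=(\roman*)]
\item\label{it:val} If $K$ has a non-henselian valuation of rank one whose henselization $K_v$ satisfies $\vcd_p(K_v)\geq2$, then $t_p(K)=0$.
\item\label{it:ff} If $K$ is a finitely generated transcendental extension of an arbitrary field, then $t_p(K)=0$ if and only if $\vcd_p(K)\geq2$.
\item\label{it:nf} If $K$ is algebraic over $\QQ$, then $t_p(K)=0$ if and only if $\vcd_p(K)\geq2$ and no nontrivial valuation of $K$ is henselian.
\end{enumerate}
In \ref{it:ff} and \ref{it:nf}, if $t_p(K)=0$, then some algebraic extension of $K$ is a strong counterexample.
\end{mainthm}

Thus every infinite finitely generated field of characteristic different from $p$, for instance $\QQ$, has an algebraic extension which is a strong counterexample. The same is true of $\mathbb{C}(x,y)$.

\begin{rem*}
Both $t_p(K)=0$ and $t_p(K)=1$ occur for each finite value $\vcd_p(K)\geq2$ (Example~\ref{ex:henselian}), so the dimension alone does not determine $t_p(K)$. In the generality of Theorem~\ref{main:proper} we do not claim that the counterexample is strong.
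\end{rem*}

As in \cite{BL} and \cite{BFLQ}, we force a class $\chi$ into the radical by splitting all symbols $\chi\cp f$ along a tower. There, this is done with function fields of Severi--Brauer varieties. Here each symbol is split by an extension of degree $p^2$, chosen so that no Brauer class of the cyclic extension defined by $\chi$ is lost. This extension is built from the $p$-Kijima--Nishi property of the field below it. The proof that it loses no Brauer class rests on Hilbert's Theorem~90 and on the method of A.~Weiss's theorem on permutation lattices \cite{Weiss}.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and proves a detection result for Brauer classes in bicyclic extensions.
\item Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{main:proper}.
\item In Section~\ref{sec:arithmetic} we obtain proper radicals from valuations, and deduce Theorems~\ref{main:degree} and~\ref{main:list}.
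\item Section~\ref{sec:fg} shows that finitely generated extensions do not suffice in general, although they do over $\ell$-adic fields.
\end{itemize}

\section{Proper radicals and bicyclic extensions}\label{sec:prelim}

\subsection{Notation and standard facts}
In Sections~\ref{sec:prelim} and~\ref{sec:construction} all fields contain $\zeta_p$. We write $G_E(p)$ for the maximal pro-$p$ quotient of $G_E$. The radical and the $p$-Kijima--Nishi property depend only on $G_E(p)$, and $\rmH^2(G_E(p),\FF_p)$ injects into $\rmH^2(E)$ \cite[Rem.~1.2, Prop.~1.12]{BFLQ}. A finite $p$-extension is a tower of cyclic extensions of degree $p$.

For $f\in\rmH^1(E)=\Hom(G_E,\FF_p)$ we denote by $E_f$ the fixed field of $\ker f$; it equals $E$ if $f=0$. A class and its restrictions are denoted by the same letter. We use the following facts (see \cite[\S\S~4.6--4.7]{GS}).
\begin{enumerate}[label=(F\arabic*)]
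\item\label{F1} The kernel of $\rmH^2(E)\to\rmH^2(E_f)$ is the relative Brauer group $\Br(E_f/E)$, and it equals $f\cp\rmH^1(E)$. So it vanishes if and only if $f\in\calR_p(E)$.
\item\label{F2} If $f\neq0$, then $f\cp\beta=0$ if and only if $\beta$ is a corestriction from $E_f$.
\item\label{F3} If $E=E^+$, then $f\cp f=0$ for all $f$. Hence each $f\neq0$ is a corestriction from $E_f$.
\item\label{F4} (Merkurjev--Suslin) The cup product $\rmH^1(E)\otimes\rmH^1(E)\to\rmH^2(E)$ is onto, and its kernel is spanned by pure tensors.
\end{enumerate}
By the projection formula, corestriction maps radicals into radicals. Galois cohomology commutes with directed unions of fields.

\subsection{Fields whose radical is not proper}
The next lemma combines \cite[Ex.~1.17 and Prop.~1.19]{BFLQ}.

\begin{lem}\label{lem:trivial}
Every counterexample has a proper radical.
\end{lem}

\begin{proof}
If $\calR_p(E)=0$, then $E$ is clearly not a counterexample. Suppose that $\rmH^2(E^+)=0$. Then $G_{E^+}(p)$ and its open subgroups are free pro-$p$ groups, so their radicals are the whole first cohomology groups. By \ref{F2}, $E^+$ has the $p$-Kijima--Nishi property.

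If $E\neq E^+$, then $p=2$, and $\calR_p(E^+)=\rmH^1(E^+)$ maps onto $\calR_p(E)$ by \ref{F2}. For every quadratic extension $L/E$, the composite $\calR_p(LE^+)\to\calR_p(E^+)\to\calR_p(E)$ is onto and factors through $\calR_p(L)$. So $E$ has the property too.
\end{proof}

\subsection{Detecting Brauer classes in a bicyclic extension}
The proof of the following lemma adapts the method of Weiss's theorem \cite{Weiss} (see \cite{MSZ} for a version in infinite rank). Our modules are not lattices, so we give the argument in full. For a subgroup $B$ we write $N_B$ for the sum of its elements.

\begin{lem}\label{lem:weiss}
Let $A$ be an elementary abelian group of order $p^2$, and let $T,C_0,\dots,C_{p-1}$ be its subgroups of order $p$. Let $Y$ be an $A$-module such that $\rmH^1(A,Y)=0$ and $\hatH^n(T,Y)=0$ for all $n$. Then the restriction
\[
\rmH^2(A,Y)\longrightarrow\bigoplus_{i=0}^{p-1}\rmH^2(C_i,Y)
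\]
is injective.
\end{lem}

\begin{proof}
Write $A=S\times T$ with $S=\langle s\rangle$ and $T=\langle t\rangle$, and number the subgroups so that $C_i=\langle st^{-i}\rangle$.

\emph{Step 1: dimension shifting.} Tensor the exact sequence
\[
0\to\ZZ\to\ZZ[A/T]\xrightarrow{s-1}\ZZ[A/T]\to\ZZ\to0
\]
with $Y$. By Shapiro's lemma, $\ZZ[A/T]\otimes Y$ has trivial Tate cohomology for each $B\in\{A,C_0,\dots,C_{p-1}\}$. For these $B$ we get isomorphisms $\hatH^n(B,Y)\cong\hatH^{n+2}(B,Y)$ commuting with restriction. Choose also an exact sequence $0\to Y'\to P_1\to P_0\to Y\to0$ with $P_0,P_1$ free over $\ZZ[A]$. It gives $\hatH^n(B,Y)\cong\hatH^{n+2}(B,Y')$ for all subgroups $B$, so $Y'$ satisfies the hypotheses. We may therefore assume that $Y$ is torsion-free, and prove instead that
\begin{equation}\label{eq:degree0}
\hatH^0(A,Y)\longrightarrow\bigoplus_i\hatH^0(C_i,Y)\quad\text{is injective}.
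\end{equation}

\emph{Step 2: removing a free module.} Put $W=Y^T=N_TY$. Inflation is injective in degree one, so $\rmH^1(S,W)=0$. Let $\bar w\in W/pW$ be fixed by $s$ and lie in the image of $s-1$. As $\rmH^1(S,W)=0$, it lifts to some $w\in W^S$. Write $w=(s-1)w'+pw''$ and apply $N_S$. This gives $pw=pN_Sw''$, so $\bar w\in N_S(W/pW)$. Every $\FF_p[S]$-module is a direct sum of cyclic ones, and what we have shown excludes summands of dimension strictly between $1$ and $p$. Hence $W/pW=\Phi\oplus\Theta$, where $\Phi$ is free over $\FF_p[S]$ and $S$ acts trivially on $\Theta$.

Choose elements $y_j\in Y$ such that the $N_Ty_j$ reduce to an $\FF_p[S]$-basis of $\Phi$. Let $P$ be the free $\ZZ[A]$-module with basis $(e_j)$, and map it to $Y$ by $e_j\mapsto y_j$. The elements $N_Ae_j$ form a basis of $(P/pP)^A$, and their images in $W/pW\subseteq Y/pY$ are linearly independent. A nonzero $\FF_p[A]$-module has nonzero invariants, so $P/pP\to Y/pY$ is injective. It follows that $P\to Y$ is injective and that $Q=Y/P$ has no $p$-torsion.

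The modules $Y$ and $Q$ have the same Tate cohomology, so it suffices to prove \eqref{eq:degree0} for $Q$. Moreover $Q^T=W/N_TP$, and so $S$ acts trivially on $Q^T/pQ^T\cong\Theta$.

\emph{Step 3: diagonalization.} The quotient $\bar Q=Q/Q^T$ has no $p$-torsion and is a module over $\mathcal O=\ZZ[T]/(N_T)\cong\ZZ[\zeta_p]$. The element $\pi=t-1$ divides $p$ in $\mathcal O$, so it acts injectively on $\bar Q$. Since $\hatH^{-1}(T,Q)=\hatH^0(T,Q)=0$, the norm $N_T$ induces an isomorphism $Q/(t-1)Q\to Q^T$, and hence an isomorphism of $S$-modules
\[
\bar Q/\pi\bar Q\xrightarrow{\ \sim\ }Q^T/pQ^T.
\]
Thus $s-1=\pi b$ on $\bar Q$ for some $\mathcal O$-linear endomorphism $b$. With $c_i=1+t+\dots+t^{i-1}$ and $c_0=0$, we have on $\bar Q$
\[
0=s^p-1=\prod_{i=0}^{p-1}(s-t^i)=\pi^p\prod_{i=0}^{p-1}(b-c_i).
\]
The differences $c_i-c_j$, for $i\neq j$, are units of $\mathcal O$. Therefore $\bar Q$ is the direct sum of the submodules $\ker(b-c_i)=\bar Q^{C_i}$. Each map $Q^{C_i}\to\bar Q^{C_i}$ is onto, because $\rmH^1(C_i,Q^T)\cong\rmH^1(A/T,Q^T)$ injects into $\rmH^1(A,Q)=0$. We conclude that
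\begin{equation}\label{eq:decomposition}
Q=Q^T+\sum_jQ^{C_j}\qquad\text{and}\qquad Q^T/pQ^T=\bigoplus_jV_j,
\end{equation}
where $V_j$ is the image of $N_TQ^{C_j}$.

\emph{Step 4: conclusion.} Let $x\in Q^A$ lie in $N_{C_i}Q$ for every $i$. The operator $N_{C_i}$ maps $Q^T$ into $pQ^T$, acts as $p$ on $Q^{C_i}$, and acts as $N_T$ on $Q^{C_j}$ for $j\neq i$. Since $pQ\cap Q^T=pQ^T$, it follows from \eqref{eq:decomposition} that the component of $x$ in $V_i$ is zero. This holds for all $i$, so $x=px'$ with $x'\in Q^T$. As $Q$ has no $p$-torsion, $x'\in Q^A$. Writing $x'=N_Ty$ we obtain $x=N_Sx'=N_Ay$. This proves \eqref{eq:degree0}.
\end{proof}

\begin{prop}\label{prop:detect}
Let $f,\psi\in\rmH^1(E)$, and suppose that $\psi$ restricts to an element of $\calR_p(E_f)$. Then the restriction
\[
\rmH^2(E)\longrightarrow\bigoplus_{i\in\FF_p}\rmH^2(E_{\psi+if})
\]
is injective.
\end{prop}

\begin{proof}
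If $\psi$ is a multiple of $f$, then one of the fields $E_{\psi+if}$ is $E$. If $f=0$, the claim is \ref{F1}. So let $f$ and $\psi$ be linearly independent, and put $M=E_fE_\psi$, $A=\Gal(M/E)$ and $T=\Gal(M/E_f)$. Hilbert's Theorem~90 gives $\rmH^1(A,M^\times)=\rmH^1(T,M^\times)=0$, and $\rmH^2(T,M^\times)=\Br(M/E_f)=0$ by \ref{F1}. The fields $E_{\psi+if}$ are the fixed fields of the subgroups of order $p$ other than $T$. A Brauer class split by all of them lies in $\rmH^2(A,M^\times)$ and restricts to zero on these subgroups. It vanishes by Lemma~\ref{lem:weiss}.
\end{proof}

\section{Construction of algebraic counterexamples}\label{sec:construction}

\subsection{Admissible fields}

\begin{defn}
A field $E$ is \emph{admissible} if $E=E^+$ and every finite $p$-extension of $E$, including $E$ itself, has the $p$-Kijima--Nishi property.
\end{defn}

Finite $p$-extensions of an admissible field are admissible.

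\begin{lem}\label{lem:up}
Let $E$ be admissible and $E'/E$ a $p$-extension. Then restriction maps $\calR_p(E)$ into $\calR_p(E')$. If $E'/E$ is finite and $\calR_p(E)\neq0$, then $\calR_p(E')\neq0$.
\end{lem}

\begin{proof}
Let $E'/E$ have degree $p$, and write $\alpha\in\calR_p(E)$ as $\cores\gamma$ with $\gamma\in\calR_p(E')$. The restriction of $\alpha$ is the sum of the conjugates of $\gamma$, which lies in $\calR_p(E')$. If $\alpha\neq0$, then $\gamma\neq0$. The finite case follows by induction, and the first claim passes to directed unions.
\end{proof}

\begin{lem}\label{lem:cochain}
Let $E$ be admissible, $\alpha\in\calR_p(E)$ and $0\neq f\in\rmH^1(E)$. There is a continuous map $\psi\colon G_E\to\FF_p$ which restricts to homomorphisms on $G_{E_\alpha}$ and on $G_{E_f}$, whose restriction to $G_{E_f}$ lies in $\calR_p(E_f)$, and which satisfies
\begin{equation}\label{eq:conj}
\psi^g=\psi+\alpha(g)f-f(g)\alpha\qquad\text{for all }g\in G_E.
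\end{equation}
Here $\psi^g(h)=\psi(g^{-1}hg)$.
\end{lem}

\begin{proof}
Choose $\gamma\in\calR_p(E_f)$ with $\cores\gamma=\alpha$. Let $s$ be the generator of $C=\Gal(E_f/E)$ with $f(s)=1$. By Shapiro's lemma, $\gamma$ corresponds to the class of a cocycle $d\colon G_E\to\FF_p[C]$. The composite of $d$ with the augmentation is $\cores\gamma=\alpha$, and the coordinates of $d$ on $G_{E_f}$ are the conjugates of $\gamma$. Define $\psi$ by
\[
d(g)\equiv\alpha(g)+\psi(g)(s-1)\pmod{(s-1)^2}.
\]
On $G_{E_f}$ it is a linear combination of conjugates of $\gamma$, so it lies in $\calR_p(E_f)$. An element $g$ acts as $1+f(g)(s-1)$ modulo $(s-1)^2$, so the cocycle identity gives
\[
\psi(gh)=\psi(g)+\psi(h)+f(g)\alpha(h).
\]
Hence $\psi$ is a homomorphism on $G_{E_\alpha}$. Applying this formula to both sides of $hg=g(g^{-1}hg)$ yields \eqref{eq:conj}.
\end{proof}

\subsection{Two finite steps}
Let $\chi\in\rmH^1(E)\smallsetminus\calR_p(E)$. We call a finite $p$-extension $E'/E$ \emph{$\chi$-faithful} if $\chi\notin\calR_p(E')$ and the restriction $\rmH^2(E_\chi)\to\rmH^2(E'_\chi)$ is injective. A finite tower of $\chi$-faithful extensions is $\chi$-faithful. The next lemma is our substitute for the function field of a Severi--Brauer variety.

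\begin{lem}\label{lem:split}
Let $E$ be admissible with $\calR_p(E)\neq0$, and let $\chi,f\in\rmH^1(E)$ with $\chi\notin\calR_p(E)$. Then there is a $\chi$-faithful extension $E'/E$ such that $\chi\cp f=0$ in $\rmH^2(E')$.
\end{lem}

\begin{proof}
We may assume that $\chi\cp f\neq0$. Choose $0\neq\alpha\in\calR_p(E)$ and put $F=E_\alpha$. By \ref{F1}, $\chi\cp f\neq0$ in $\rmH^2(F)$. Take $\psi$ from Lemma~\ref{lem:cochain} and regard it as a class in $\rmH^1(F)$. By Lemma~\ref{lem:up}, applied to $E_f$, the class $\psi$ lies in the radical of every $p$-extension of $F_f$. Since $\alpha$ and $\chi$ are linearly independent, there is $x\in G_E$ with $\alpha(x)=1$ and $\chi(x)=0$. By \eqref{eq:conj},
\[
\psi^x=\psi+f\quad\text{in }\rmH^1(F).
\]
We claim that $E'=F_c$, where $c=\chi+\psi$, has the required properties.

First, $(\chi\cp\psi)^x-\chi\cp\psi=\chi\cp f\neq0$ in $\rmH^2(F)$. Hence $\chi\cp c=\chi\cp\psi\neq0$, and in particular $c\neq0$. By \ref{F3}, $c=\cores c'$ for some $c'\in\rmH^1(E')$. Then $\cores(\chi\cp c')=\chi\cp c\neq0$, so $\chi\notin\calR_p(E')$.

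Next, \ref{F3} gives $f'\in\rmH^1(F_f)$ with $\cores f'=f$ in $\rmH^1(F)$. As $\psi\in\calR_p(F_f)$, we get $\psi\cp f=\cores(\psi\cp f')=0$. Thus $\chi\cp f=c\cp f$ in $\rmH^2(F)$, and this class vanishes over $E'$.

Finally, let $\xi\in\rmH^2(E_\chi)$ vanish over $E'_\chi=(F_\chi)_\psi$. The element $x$ lies in $G_{E_\chi}$, so it fixes $\xi$. Conjugating by the powers of $x$, we see that $\xi$ vanishes over $(F_\chi)_{\psi+if}$ for every $i\in\FF_p$. By Proposition~\ref{prop:detect}, it vanishes over $F_\chi=(E_\chi)_\alpha$. But $\alpha\in\calR_p(E_\chi)$ by Lemma~\ref{lem:up}, so $\xi=0$ by \ref{F1}.
\end{proof}

\begin{lem}\label{lem:kill}
Let $E$ be admissible, $\chi\in\rmH^1(E)\smallsetminus\calR_p(E)$ and $\gamma\in\calR_p(E_\chi)$. Then there is a $\chi$-faithful extension $E'/E$ such that $\gamma=0$ in $\rmH^1(E'_\chi)$.
\end{lem}

\begin{proof}
We argue by induction on the dimension of the span $V\subseteq\calR_p(E_\chi)$ of the conjugates of $\gamma$ over $E$. If $V=0$, take $E'=E$. Otherwise $V$ contains a nonzero $\Gal(E_\chi/E)$-invariant class $\delta$, and $M=(E_\chi)_\delta$ is Galois of degree $p^2$ over $E$.

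Suppose that $\Gal(M/E)$ is cyclic, with generator $g$. Then $\cores\delta$ is a character of this group with value $\delta(g^p)\neq0$ at $g$. So it is a nonzero multiple of $\chi$ lying in $\calR_p(E)$, a contradiction. Hence $\Gal(M/E)$ is elementary abelian, and $\delta$ is the restriction of some $\psi\in\rmH^1(E)$.

Choose $\beta$ with $\chi\cp\beta\neq0$. By Proposition~\ref{prop:detect}, this symbol stays nonzero over $F=E_{\psi+i\chi}$ for some $i$. We have $F_\chi=M$, and $\rmH^2(E_\chi)\to\rmH^2(M)$ is injective by \ref{F1}. So $F/E$ is $\chi$-faithful. By Lemma~\ref{lem:up}, $\gamma\in\calR_p(F_\chi)$. Its conjugates over $F$ lie in the image of $V$, which has smaller dimension because $\delta$ vanishes over $M$. Now apply the induction hypothesis to $F$.
\end{proof}

\subsection{Enlarging the radical}
Each use of Lemma~\ref{lem:split} kills a class of the radical. For a tower of uncountable length we need enough such classes at the start.

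\begin{lem}\label{lem:large}
Let $E$ be admissible with a proper radical, and suppose that $\kappa=\dim\rmH^1(E)$ is infinite. Then $E$ has a $p$-extension $E'$ with $\rmH^2(E')\neq0$ and $\dim\calR_p(E')\geq\kappa$.
\end{lem}

\begin{proof}
Choose $0\neq\xi\in\rmH^2(E)$, $0\neq\alpha\in\calR_p(E)$ and $x\in G_E$ with $\alpha(x)=1$. Put $F=E_\alpha$, so that $\xi\neq0$ over $F$. For a subspace $V\subseteq\rmH^1(F)$ let $F_V$ be the compositum of the fields $F_y$ with $y\in V$. By Zorn's lemma, there is a maximal $V$ such that $\xi\neq0$ over $F_V$.

Let $0\neq f\in\rmH^1(E)$, and take $\psi\in\rmH^1(F)$ from Lemma~\ref{lem:cochain}. By Lemma~\ref{lem:up}, $\psi$ lies in the radical of $(F_V)_f$. By Proposition~\ref{prop:detect}, $\xi\neq0$ over $(F_V)_{\psi+if}$ for some $i$, and then $\psi+if\in V$ by maximality. The linear map $y\mapsto y^x-y$ sends $\psi+if$ to $f$. So the image of $V$ under this map contains the image of $\rmH^1(E)\to\rmH^1(F)$, and $\dim V\geq\kappa$.

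By Lemma~\ref{lem:up} there is $0\neq\beta\in\calR_p(F)$. Choose a subspace $V'\subseteq V$ of codimension at most one with $\beta\notin V'$, and put $E'=F_{V'}$. This is a Galois extension of $F$ over which $\xi$ and $\beta$ are nonzero. For each $y$ in a basis of $V'$, apply Lemma~\ref{lem:cochain} over $F$ to the pair $(\beta,y)$ and restrict the resulting map to $G_{E'}$. By Lemma~\ref{lem:up} and \eqref{eq:conj}, we get classes $\delta_y\in\calR_p(E')$ with
\[
\delta_y^g-\delta_y=-y(g)\beta\qquad\text{for all }g\in G_F.
\]
A relation $\sum c_y\delta_y=0$ thus implies $\sum c_yy(g)=0$ for all $g$, so that all $c_y$ vanish. Hence $\dim\calR_p(E')\geq\dim V'\geq\kappa$.
\end{proof}

\subsection{Passing to the limit}

\begin{prop}\label{prop:tower}
Let $K=K^+$ be a field with a proper radical, and let $\kappa$ be an infinite cardinal. Suppose that:
\begin{enumerate}[label=(\arabic*)]
\item\label{it:count} $K$ has at most $\kappa$ finite $p$-extensions;
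\item\label{it:small} every $p$-extension generated over $K$ by fewer than $\kappa$ elements has the $p$-Kijima--Nishi property;
\item\label{it:supply} $\kappa=\aleph_0$, or $\dim\calR_p(K)\geq\kappa$.
\end{enumerate}
Then some $p$-extension of $K$ is a strong counterexample.
\end{prop}

\begin{proof}
By \ref{F4} there is $\chi\in\rmH^1(K)\smallsetminus\calR_p(K)$. Consider the pairs $(F,f)$ where $F$ is a finite $p$-extension of $K$ and $f\in\rmH^1(F)$. The field $F_f$ determines $f$ up to a scalar, so there are at most $\kappa$ pairs by \ref{it:count}. List them as $(F^{(\lambda)},f_\lambda)_{\lambda<\kappa}$, in such a way that each pair occurs for a cofinal set of indices.

We construct an increasing chain of $p$-extensions $K_\lambda$ of $K$, for $\lambda\leq\kappa$. We start with $K_0=K$, take finite extensions at successor ordinals, and take unions at limit ordinals. Put $L_\lambda=(K_\lambda)_\chi$. We shall maintain the following conditions:
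\begin{enumerate}[label=(\alph*)]
\item\label{it:inj} $\rmH^2(L_\mu)\to\rmH^2(L_\lambda)$ is injective for $\mu\leq\lambda\leq\kappa$;
\item\label{it:nonrad} $\chi\notin\calR_p(K_\lambda)$ for $\lambda<\kappa$.
\end{enumerate}
For $\lambda<\kappa$, the field $K_\lambda$ is generated over $K$ by fewer than $\kappa$ elements, so it is admissible by \ref{it:small}. Moreover $\calR_p(K_\lambda)\neq0$. For finite $\lambda$ this is Lemma~\ref{lem:up}. For infinite $\lambda$, the field $K_\lambda$ is a union of at most $|\lambda|$ finite extensions of $K$, so the kernel of $\rmH^1(K)\to\rmH^1(K_\lambda)$ has at most $|\lambda|<\kappa$ elements. By \ref{it:supply} and Lemma~\ref{lem:up}, the image of $\calR_p(K)$ is then a nonzero subspace of $\calR_p(K_\lambda)$.

\emph{Successor step.} We define $K_\lambda\subseteq K'\subseteq K_{\lambda+1}$ as follows. If $F^{(\lambda)}\subseteq K_\lambda$, Lemma~\ref{lem:split} gives a $\chi$-faithful extension $K'/K_\lambda$ over which $\chi\cp f_\lambda=0$. Otherwise put $K'=K_\lambda$. If $F^{(\lambda)}\subseteq K'_\chi$ and $f_\lambda\in\calR_p(K'_\chi)$, Lemma~\ref{lem:kill} gives a $\chi$-faithful extension $K_{\lambda+1}/K'$ with $f_\lambda=0$ over $L_{\lambda+1}$. Otherwise put $K_{\lambda+1}=K'$. Conditions \ref{it:inj} and \ref{it:nonrad} are preserved.

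\emph{Limit step.} Let $\lambda\leq\kappa$ be a limit ordinal. Condition \ref{it:inj} passes to the union, and $\chi\neq0$ over $K_\lambda$. Suppose that $\lambda<\kappa$ and $\chi\in\calR_p(K_\lambda)$. Since $K_\lambda$ has the $p$-Kijima--Nishi property, $\chi=\cores\gamma$ for some $\gamma\in\calR_p(L_\lambda)$. We have $L_\lambda=L_\mu\otimes_{K_\mu}K_\lambda$ for $\mu<\lambda$, so the corestrictions commute with the restrictions along the chain. Hence, for some $\mu<\lambda$, the class $\gamma$ comes from a class $\gamma_\mu\in\rmH^1(L_\mu)$ with $\cores\gamma_\mu=\chi$ in $\rmH^1(K_\mu)$. By \ref{it:inj}, $\gamma_\mu\in\calR_p(L_\mu)$. Then $\chi\in\calR_p(K_\mu)$, a contradiction. So \ref{it:nonrad} holds.

It remains to examine $K_\kappa$. Every class in $\rmH^1(K_\kappa)$ comes from some $f_\lambda$ with $F^{(\lambda)}\subseteq K_\lambda$, and its product with $\chi$ vanishes over $K_{\lambda+1}$. Thus $0\neq\chi\in\calR_p(K_\kappa)$. Likewise, every $\gamma\in\calR_p(L_\kappa)$ comes from some $f_\lambda$ with $F^{(\lambda)}\subseteq L_\lambda$. For the field $K'$ of that step, $\rmH^2(K'_\chi)$ injects into $\rmH^2(L_\kappa)$, so $f_\lambda\in\calR_p(K'_\chi)$. Hence $\gamma=0$ by construction. Therefore $\calR_p(L_\kappa)=0$, and $K_\kappa$ is a strong counterexample.
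\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:proper}]
Let $K$ have a proper radical, and suppose that all its $p$-extensions have the $p$-Kijima--Nishi property. Then $\calR_p(K^+)$ maps onto $\calR_p(K)\neq0$, so we may assume that $K=K^+$. Put $\kappa=\max\{\aleph_0,\dim\rmH^1(K)\}$. The group $G_K(p)$ has at most $\kappa$ open subgroups (see \cite[\S~2.6]{RZ}), and so does each of its closed subgroups. If $\kappa$ is uncountable, replace $K$ by the $p$-extension given by Lemma~\ref{lem:large}. Now Proposition~\ref{prop:tower} applies, and it contradicts our assumption.
\end{proof}

\section{Arithmetic applications}\label{sec:arithmetic}

From now on, fields have characteristic different from $p$ but need not contain $\zeta_p$. The group $G_{K^+}$ has no element of order $p$. By Serre's theorem \cite{Serre65}, its open subgroups therefore have the same $p$-cohomological dimension. So $\vcd_p$ does not change under finite extensions.

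\subsection{Non-henselian valuations}
The following lemma is of a well known kind (cf.\ M.~Kula \cite{Kula} and B.~Heinemann \cite{Heinemann}). We prove the form that we need. The symbol $\amalg$ denotes the free pro-$p$ product.

\begin{lem}\label{lem:free}
Let $E$ be a field containing $\zeta_p$. Let $\Omega_1,\Omega_2$ be separable algebraic extensions of $E$, equipped with henselian valuations of rank one whose restrictions to $E$ are inequivalent. Then $E$ has a separable algebraic extension $F$ with
\[
G_F(p)\cong G_{\Omega_1}(p)\amalg G_{\Omega_2}(p).
\]
\end{lem}

\begin{proof}
By Zorn's lemma, choose a separable algebraic extension $F/E$ with $E$-embeddings into $\Omega_1$ and $\Omega_2$ which cannot both be extended to a larger such field. Then
\begin{itemize}
\item[$(*)$] an irreducible separable polynomial over $F$ with a root in $\Omega_1$ and a root in $\Omega_2$ is linear.
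\end{itemize}
Let $F_1\subseteq\Omega_1$ be the henselization of $F$. As the rank is one, $F$ is dense in $F_1$. Let $\omega\in\Omega_1$ have minimal polynomial $g$ of degree $n$ over $F_1$. By weak approximation there is a monic $h\in F[X]$ of degree $n$ which is close to $g$ over $F_1$, and close to a product of $n$ distinct linear factors over $\Omega_2$. By continuity of roots and Krasner's lemma, $h$ is separable, has a root generating $F_1(\omega)$ over $F_1$, and splits over $\Omega_2$. In particular $h$ is irreducible, and $n=1$ by $(*)$. So $F$ is dense in $\Omega_1$, and similarly in $\Omega_2$. By weak approximation it is dense in $\Omega_1\times\Omega_2$.

Since $\Omega_i^{\times p}$ is open in $\Omega_i^\times$, the map $\rmH^1(F)\to\rmH^1(\Omega_1)\oplus\rmH^1(\Omega_2)$ is onto. It is injective by $(*)$, applied to the polynomials $X^p-a$.

Suppose that the symbol of $a,b\in F^\times$ vanishes over $\Omega_1$ and $\Omega_2$. Then $b$ is a norm from both algebras $F(\sqrt[p]{a})\otimes_F\Omega_i$. By density, there is $z\in F(\sqrt[p]{a})^\times$ such that $b/N(z)$ is a $p^{\rm th}$ power in both $\Omega_i$, and hence in $F$. So the symbol vanishes over $F$. By \ref{F4} for the $\Omega_i$, the kernel of $\rmH^1(F)^{\otimes2}\to\rmH^2(\Omega_1)\oplus\rmH^2(\Omega_2)$ is spanned by pure tensors, and we have just seen that these vanish in $\rmH^2(F)$. By \ref{F4} for $F$, the map $\rmH^2(F)\to\rmH^2(\Omega_1)\oplus\rmH^2(\Omega_2)$ is injective.

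Thus the homomorphism $G_{\Omega_1}(p)\amalg G_{\Omega_2}(p)\to G_F(p)$ induces a bijection on $\rmH^1$ and an injection on $\rmH^2$. Such a homomorphism of pro-$p$ groups is an isomorphism (see \cite[Ch.~I, \S~6 and Ch.~IV, \S~1]{NSW}).
\end{proof}

\begin{prop}\label{prop:valuation}
Let $v$ be a non-henselian valuation of rank one on $K$, with henselization $K_v$.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:weak} If $\vcd_p(K_v)\geq2$, then some algebraic extension of $K$ has a proper radical.
\item\label{it:strong} Suppose that $K_v$ has a separable algebraic extension $\Omega=\Omega^+$ such that, for every finite extension $\Omega'/\Omega$, the group $\rmH^1(\Omega')$ is nonzero and at most countable and $\calR_p(\Omega')=0$. Then some algebraic extension of $K$ is a strong counterexample with countably many $p^{\rm th}$ power classes.
\end{enumerate}
\end{prop}

\begin{proof}
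The hypothesis of \ref{it:strong} implies $\rmH^2(\Omega)\neq0$, so $\vcd_p(K_v)\geq2$ in both cases. Choose a finite separable extension $E/K^+$ on which $v$ has two distinct extensions, with henselizations $E_1$ and $E_2$. These are finite over $K_v$, so $\cd_p(E_i)\geq2$. The Sylow $p$-subgroups of $G_{E_2}$ are nontrivial and torsion-free. So there is a separable algebraic extension $\Omega_2/E_2$ with $G_{\Omega_2}\cong\ZZ_p$.

For \ref{it:weak}, let $\Omega_1$ be the fixed field of a Sylow $p$-subgroup of $G_{E_1}$. For \ref{it:strong}, let $\Omega_1$ be a compositum of $\Omega$ and $E_1$ over $K_v$. In both cases $D=G_{\Omega_1}(p)$ satisfies $\rmH^2(D,\FF_p)\neq0$. Lemma~\ref{lem:free} gives an algebraic extension $F=F^+$ of $K$ with $G_F(p)\cong D\amalg\ZZ_p$. Then $\rmH^2(F)\neq0$, and the characters vanishing on $D$ lie in $\calR_p(F)$. This proves \ref{it:weak}.

In case \ref{it:strong}, the open subgroups of $D$ have trivial radical. By the Kurosh subgroup theorem \cite[Thm.~4.2.1]{NSW}, every open subgroup of $G_F(p)$ is a free pro-$p$ product of finitely many such groups and a free pro-$p$ group. The $p$-Kijima--Nishi property is preserved by free pro-$p$ products \cite[Prop.~3.7]{BFLQ}, so $F$ is admissible. As $\rmH^1(F)$ is at most countable, $G_F(p)$ and its closed subgroups have at most countably many open subgroups. The claim follows from Proposition~\ref{prop:tower} with $\kappa=\aleph_0$.
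\end{proof}

Part \ref{it:val} of Theorem~\ref{main:list} follows from Proposition~\ref{prop:valuation}\ref{it:weak} and Theorem~\ref{main:proper}.

\subsection{Function fields and the minimal transcendence degree}

\begin{cor}\label{cor:curves}
Let $k$ be a field with $\vcd_p(k)\geq1$, and let $K$ be a finite extension of $k(t)$. Then some algebraic extension of $K$ is a strong counterexample with countably many $p^{\rm th}$ power classes.
\end{cor}

\begin{proof}
Let $v,w$ be inequivalent discrete valuations of $K$ which are trivial on $k$. An element close to $1$ at $v$ which is a uniformizer at $w$ is a $p^{\rm th}$ power in $K_v$ but not in $K$. So $v$ is not henselian.

The residue field of $v$ is finite over $k$, so its virtual $p$-cohomological dimension is positive. Hence it has a separable algebraic extension $k'=(k')^+$ with $G_{k'}\cong\ZZ_p$. Let $\Omega/K_v$ be the unramified extension with residue field $k'$. A finite extension $\Omega'$ of $\Omega$ is henselian and discretely valued, and its residue field has absolute Galois group $\ZZ_p$. So $\rmH^1(\Omega')$ has a basis given by a unit and a uniformizer, and their symbol has nonzero residue. The cup product is alternating, so $\calR_p(\Omega')=0$. Now apply Proposition~\ref{prop:valuation}\ref{it:strong}.
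\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:degree}]
By Lemma~\ref{lem:trivial} and Theorem~\ref{main:proper}, $t_p(K)=0$ if and only if some algebraic extension of $K$ has a proper radical.

Let $E\supseteq K$ be a counterexample of transcendence degree $d$. Then $\rmH^2(E^+)\neq0$ by Lemma~\ref{lem:trivial}, while $\cd_p(E^+)\leq\cd_p(K^+)+d$ by \cite[Ch.~II, \S~4.2]{Serre}. Hence
\begin{equation}\label{eq:lower}
t_p(K)+\vcd_p(K)\geq2.
\end{equation}
If $\vcd_p(K)\geq1$, Corollary~\ref{cor:curves} with $k=K$ gives a counterexample of the required kind of transcendence degree $1$. For arbitrary $K$ we have $\vcd_p(K(u))\geq1$, since the variable $u$ is not a $p^{\rm th}$ power in $K^+(u)$. So the corollary with $k=K(u)$ gives one of transcendence degree $2$. Together with \eqref{eq:lower}, this proves all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:list}\ref{it:ff}]
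The condition is necessary by \eqref{eq:lower}. Conversely, write $K$ as a finite extension of a rational function field $k(t)$. If $\vcd_p(K)\geq2$, then $\vcd_p(k)\geq1$, and Corollary~\ref{cor:curves} applies.
\end{proof}

\begin{rem}
The bound \eqref{eq:lower} remains true if counterexamples are not required to contain $\zeta_p$. Indeed, for odd $p$ we have $\cd_p(E)=\cd_p(E^+)$, and a field with $\cd_p(E)\leq1$ has the $p$-Kijima--Nishi property \cite[Ex.~1.17]{BFLQ}.
\end{rem}

\subsection{Algebraic extensions of \texorpdfstring{$\QQ$}{Q} and henselian fields}

\begin{proof}[Proof of Theorem~\ref{main:list}\ref{it:nf}]
Let $\Omega\ni\zeta_p$ be an algebraic extension of the henselization of $\QQ$ at a prime, and let $n$ be its degree, a supernatural number. If $p^\infty$ divides $n$, then $\rmH^2(\Omega^+)=0$ by local class field theory. Otherwise $\Omega$ is a directed union of finite extensions $\Omega_j\ni\zeta_p$ of the henselization with $[\Omega:\Omega_j]$ prime to $p$. The restrictions from $\Omega_j$ to $\Omega$ are then injective, and local duality gives $\rmH^1(\Omega)\neq0$ and $\calR_p(\Omega)=0$. In neither case does $\Omega$ have a proper radical.

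It follows that $t_p(K)>0$ if $K$ has a nontrivial henselian valuation. By \eqref{eq:lower}, the same holds if $\vcd_p(K)\leq1$.

Conversely, suppose that $\vcd_p(K)\geq2$ and that no nontrivial valuation of $K$ is henselian. If all non-archimedean local degrees of $K^+$ were divisible by $p^\infty$, we would have $\cd_p(K^+)\leq1$ by \cite[Ch.~II, \S~3.3, Prop.~9]{Serre}. So some henselization $\Omega$ of $K^+$ has degree not divisible by $p^\infty$, and the same is true of its finite extensions. These fields are countable. By the first paragraph, Proposition~\ref{prop:valuation}\ref{it:strong} applies to the valuation which $\Omega$ induces on $K$.
\end{proof}

\begin{ex}\label{ex:henselian}
Let $K$ be henselian, with residue field $k$ of characteristic different from $p$, and suppose that $t_p(k)>0$. Then $t_p(K)>0$.

Indeed, let $E\ni\zeta_p$ be algebraic over $K$, with residue field $e$. Then $G_E(p)\cong N\rtimes G_e(p)$, where $N$ is a free abelian pro-$p$ group and the action is cyclotomic (see \cite[Ch.~22]{Efrat}). If $N=1$, then $E$ inherits the $p$-Kijima--Nishi property from $e$. If $N\neq1$, then either $G_E(p)\cong\ZZ_p$, or $G_E(p)$ is a semidirect product of two nontrivial pro-$p$ groups with trivial action on the Frattini quotient of the normal factor. In the latter case the radical is trivial by \cite[Prop.~3.9]{BFLQ}. So $E$ is not a counterexample.

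The argument in the first paragraph of the preceding proof shows that $t_p(\QQ_\ell)>0$. Hence $\QQ_\ell(\!(x_1)\!)\cdots(\!(x_n)\!)$ has $t_p=1$, whereas $\QQ(x_1,\dots,x_n)$ has $t_p=0$. Both fields have $\vcd_p=n+2$.
\end{ex}

\section{Finitely generated extensions}\label{sec:fg}

Our counterexamples are infinite algebraic extensions of a number field or of a rational function field. A standard specialization argument shows that this is in general unavoidable.

\begin{prop}\label{prop:fg}
Let $F$ be a field containing $\zeta_p$. Suppose that $F$ is infinite and finitely generated over its prime field, or that $F$ is finitely generated of transcendence degree at least $2$ over some field. Then $\calR_p(F)=0$, and so $F$ has the $p$-Kijima--Nishi property.
\end{prop}

\begin{proof}
For global fields this is \cite[Thm.~2.3]{BFLQ}. In the other cases $F$ is a finite extension of $k(t)$ for a Hilbertian field $k$ (see \cite{FJ}). Purely inseparable extensions do not change the absolute Galois group, so we may assume that $F/k(t)$ is separable.

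Let $a\in F^\times\smallsetminus F^{\times p}$. By Hilbert irreducibility, there are infinitely many $c\in k$ such that the place $t=c$ is inert in $F(\sqrt[p]{a})$. Choose one such that $a$ is a unit at the place $P$ of $F$ above it. Then $t-c$ is a uniformizer at $P$, and the residue class of $a$ is not a $p^{\rm th}$ power. So the symbol of $a$ and $t-c$ has nonzero residue at $P$, and the class of $a$ is not in $\calR_p(F)$.
\end{proof}

Over an $\ell$-adic field the situation is different. For $p=2$ it is known that the function field of a curve with loops in its reduction can have a nontrivial radical (see the discussion in \cite{GM}). For a Tate curve this leads to a counterexample.

\begin{ex}[Tate curves]
Let $k$ be a finite extension of $\QQ_\ell$ containing $\zeta_p$. Choose $q\in k^{\times p}$ with $|q|<1$, and let $X=\mathbb G_m/q^\ZZ$ be the Tate curve. Its $p$-torsion is rational over $k$. We show that $F=k(X)$, a quadratic extension of $k(t)$, is a counterexample.

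The isogeny $\mathbb G_m/q^{p\ZZ}\to X$ is a connected \'etale covering with group $\ZZ/p$, and it is surjective on points over every finite extension of $k$. So it defines a class $0\neq\alpha\in\rmH^1(F)$ which vanishes in the completion $F_P$ at every closed point $P$. By Lichtenbaum's duality theorem \cite{Lichtenbaum}, the map $\Br(F)\to\prod_P\Br(F_P)$ is injective. Hence $\alpha\in\calR_p(F)$.

Let $k'/k$ be cyclic of degree $p$, put $L=k'(X)$, and let $\gamma\in\calR_p(L)$. For each closed point $P$ of $X_{k'}$, the map $\rmH^1(L)\to\rmH^1(L_P)$ is onto and $\calR_p(L_P)=0$ \cite[Lem.~2.2, Prop.~2.4]{BFLQ}. So $\gamma$ vanishes in every $L_P$. In particular it lies in the subgroup of $\rmH^1_{\text{\'et}}(X_{k'},\FF_p)$ of classes which are trivial at the origin. This subgroup is $\Hom_{G_{k'}}(X[p],\FF_p)=\Hom_{G_k}(X[p],\FF_p)$, so $\gamma$ is restricted from $F$. Therefore $\cores\gamma=0$, and $\alpha$ is not in the image of $\calR_p(L)$.
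\end{ex}

\end{document}
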